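\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\title[Sharp joint oscillation conditions]{Sharp logarithmic joint oscillation conditions for bilinear rough commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the logarithmic bump that joint oscillation conditions need in order to control second-order commutators of bilinear rough singular integrals with bounded angular kernels. For boundedness from $L^2\times L^2$ to $L^1$, it suffices to measure the oscillations in $L^2(\log L)^{1+\delta}$ with $\delta>0$, whereas $L^2\log L$ is insufficient for every nonzero kernel. This improves the power bumps of Wu and answers in the negative the question whether they can be removed. The sufficient conditions give strong bounds for all exponents, including the quasi-Banach range.

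The main tool is a cancellation estimate in which one function is merely integrable. It also yields sparse bounds with one $L^1$ average, and the weak type estimate on $L^1\times L^q$ for $q>1$. The latter answers the bilinear case of a question of Honz\'ik.
\end{abstract}

\maketitle

\section{Introduction and main results}

Since the work of Coifman, Rochberg, and Weiss \cite{CRW}, commutators of singular integrals have been estimated by the mean oscillation of their symbols. When two different symbols are present, one may be large where the other is small, and separate BMO norms become too crude. Hyt\"onen, Li, and Oikari \cite{HLO} introduced joint oscillation conditions for this situation in the linear theory. They showed that conditions on the $L^2$ scale are necessary for the Riesz transforms, but are not sufficient. For Dini kernels, these conditions become sufficient after an Orlicz bump of the type introduced by P\'erez \cite{Perez}.

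We study the corresponding problem for
\[
T_\Omega(f_1,f_2)(x_3)=\operatorname{p.v.}\iint K(x_1,x_2,x_3)f_1(x_1)f_2(x_2)\,dx_1\,dx_2,
\]
where $x_1,x_2,x_3\in\R^d$, $d\ge1$, and
\[
K(x_1,x_2,x_3)=\frac{\Omega(x_3-x_1,x_3-x_2)}{|(x_3-x_1,x_3-x_2)|^{2d}}.
\]
Throughout, $\Omega$ is homogeneous of degree zero, bounded, and of mean zero on $S^{2d-1}$.

These operators were introduced by Coifman and Meyer \cite{CM}, and their boundedness is due to Grafakos, He, and Honz\'ik \cite{GHH}. Barron \cite{Barron} proved sparse bounds with an exponent $r>1$ on each of the three functions. For unbounded angular kernels, see \cite{GWX,DX,Cen}. In the linear rough theory, one of the averages may be taken in $L^1$ \cite{CCDO}. This rests on the weak type theory of Christ \cite{Christ}, Christ and Rubio de Francia \cite{CR}, and Seeger \cite{Seeger}. Honz\'ik \cite{Honzik} recently showed that $T_\Omega$ need not map $L^1\times L^1$ to $L^{1/2,\infty}$, and asked what happens when exactly one input lies in $L^1$.

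The closest earlier work is that of Wu \cite{Wu}, who placed the norms of two-symbol commutators of $T_\Omega$ between joint oscillations with exponents $2$ and $2+\varepsilon$. Whether $\varepsilon$ can be removed was left open there. We show that it cannot, and we find the exact power of the logarithm that replaces it.

We call $1,2,3$ the \emph{positions}. For $I=\{a,c\}\subset\{1,2,3\}$ with $a<c$, put $\delta_Ib=b(x_c)-b(x_a)$. Given two such pairs $I_1,I_2$ and complex-valued $b_1,b_2\in L^3_{\rm loc}$, let $C_{\vec b}=C_{\vec b}^{I_1,I_2}(T_\Omega)$ be the bilinear operator with kernel
\[
(\delta_{I_1}b_1)(\delta_{I_2}b_2)K.
\]
The choice $I_1=\{1,3\}$, $I_2=\{2,3\}$ gives the \emph{mixed} commutator $[b_1,[b_2,T_\Omega]_2]_1$. The choice $I_1=I_2=\{i,3\}$ gives two commutations in the $i$th input. We call $I_1=I_2=\{1,2\}$ the \emph{transposed} commutator. Its norm from $L^2\times L^2$ to $L^1$ equals the norm of $[b_1,[b_2,T_\Omega^{*2}]_1]_1$ from $L^2\times L^\infty$ to $L^2$, which is the quantity considered in \cite{Wu}. All operator norms refer to bounded compactly supported inputs.

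For $t\ge1$ and $\alpha\ge0$, define
\[
\av{f}_{t,\alpha,Q}=\inf\Bigl\{\lambda>0:\fint_Q\Bigl(\frac{|f|}{\lambda}\log^\alpha\Bigl(e+\frac{|f|}\lambda\Bigr)\Bigr)^t\le1\Bigr\}.
\]
This is the normalized norm of $L^t(\log L)^{\alpha t}$ on the cube $Q$, and it increases with $t$ and $\alpha$. With $b^Q=b-\fint_Qb$, set
\[
S^\alpha_{t_1,t_2}=\sup_Q\av{b_1^Q}_{t_1,\alpha,Q}\av{b_2^Q}_{t_2,\alpha,Q},
\qquad
T^\alpha_t=\sup_Q\av{b_1^Qb_2^Q}_{t,\alpha,Q}.
\]
For $\alpha=0$ these are the quantities of \cite{HLO,Wu}. For every $\alpha$ and every $\varepsilon>0$, they are dominated by $S^0_{t_1+\varepsilon,t_2+\varepsilon}$ and $T^0_{t+\varepsilon}$.

The lower bounds in \cite{Wu} require that, for some $\lambda\in\mathbb C$, some $\delta>0$, and some $F\subset S^{d-1}$ of positive measure,
\begin{equation}\label{eq:nondeg}
\operatorname{Re}[\lambda\Omega(\theta+h,\theta-h)]\ge1\quad\text{for a.e. }(\theta,h)\in F\times B(0,\delta).
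\end{equation}
At the exponents of \cite[Corollary~1.4]{Wu}, our results read as follows.

\begin{cor}[Sharp two-sided estimates]\label{cor:main}
Let $\Omega\ne0$. Put $O_\alpha=S^\alpha_{2,2}$ for the mixed commutator, and $O_\alpha=S^\alpha_{2,2}+T^\alpha_2$ for the transposed commutator.

\textup{(i)} The estimate $\|C_{\vec b}\|_{L^2\times L^2\to L^1}\lesssim O_\alpha$ holds for all symbols if and only if $\alpha>1/2$.

\textup{(ii)} Under \eqref{eq:nondeg}, the estimate $O_\alpha\lesssim\|C_{\vec b}\|_{L^2\times L^2\to L^1}$ holds for all symbols with $b_1b_2\in L^2_{\rm loc}$ if and only if $\alpha=0$.
\end{cor}

The estimate with $\alpha=0$ in (ii) is \cite[Theorem~1.10]{Wu}. The other assertions follow from the theorems below. We start with a sparse bound that lowers one of the three exponents in \cite[Theorem~1.7]{Wu} to $1$, with the same growth of the constant.

\begin{thm}[Sparse domination with an $L^1$ average]\label{thm:sparse}
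Let $k_1,k_2\ge0$ be integers and $k=k_1+k_2$. If $k\ge1$, let $b\in L^{3k}_{\rm loc}$. Let $C_b^{k_1,k_2}$ have kernel $(\delta_{\{1,3\}}b)^{k_1}(\delta_{\{2,3\}}b)^{k_2}K$. Let $1<r<\infty$, and suppose that one of $r_1,r_2,r_3$ equals $1$ and the other two equal $r$. Then, for $f_1,f_2,f_3\in L^\infty_c$,
\[
|\av{C_b^{k_1,k_2}(f_1,f_2),f_3}|\lesssim_{d,k}r'\|\Omega\|_\infty
\sum_{m_1=0}^{k_1}\sum_{m_2=0}^{k_2}\sup_{\cS}\sum_{Q\in\cS}|Q|\prod_{a=1}^3\av{(b^Q)^{m_a}f_a}_{r_a,Q}.
\]
Here $m_3=k-m_1-m_2$, the averages are $L^{r_a}$ averages, and $\cS$ ranges over the $(2\cdot3^d)^{-1}$-sparse families.
\end{thm}

\begin{cor}\label{cor:weak}
If $1<q\le\infty$ and $1/p=1+1/q$, then $T_\Omega$ maps $L^1\times L^q$ and $L^q\times L^1$ to $L^{p,\infty}$, with norm at most $C_{d,q}\|\Omega\|_\infty$.
\end{cor}

This answers the question of \cite{Honzik} for bilinear operators. By the counterexample given there, the corollary fails for $q=1$.

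From now on, let $1<p_1,p_2\le\infty$ and $1/p=1/p_1+1/p_2>0$. Put $p_3=p'$ if $p>1$, and $p_3=\infty$ if $p\le1$. Define
\[
\cO_\alpha=\sum_{\substack{a\in I_1,\ c\in I_2\\ a\ne c}}S^\alpha_{p_a',p_c'}+\sum_{a\in I_1\cap I_2}T^\alpha_{p_a'},
\qquad
p_*=\min_{a\in I_1\cup I_2}p_a<\infty.
\]

\begin{thm}[Necessity of the bump]\label{thm:nec}
\textup{(i)} For every $\Omega\ne0$, there are locally bounded symbols with $\cO_{1/p_*}<\infty$ for which $C_{\vec b}$ is unbounded from $L^{p_1}\times L^{p_2}$ to $L^p$.

\textup{(ii)} If $d\ge2$, $p\ge1$, and $\alpha<1/2$, there is a kernel $\Omega$ for which the estimate $\|C_{\vec b}\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim\cO_\alpha$ fails.

\textup{(iii)} If $\alpha>0$, the estimate $S^\alpha_{2,2}\lesssim\|C_{\vec b}\|_{L^2\times L^2\to L^1}$ fails for every $\Omega$.
\end{thm}

\begin{thm}[Upper bounds]\label{thm:upper}
If $\alpha>\max\{1/2,1/p_*\}$, then
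\[
\|C_{\vec b}\|_{L^{p_1}\times L^{p_2}\to L^p}\lesssim_{d,p_1,p_2,\alpha}\|\Omega\|_\infty\,\cO_\alpha.
\]
\end{thm}

Theorem~\ref{thm:upper} contains \cite[Theorems~1.13 and~1.14]{Wu}. It weakens their hypotheses, and for $p<1$ it replaces their weak bounds by strong ones. In Corollary~\ref{cor:main} we have $p_*=2$ and $\cO_\alpha\simeq O_\alpha$, because $S^\alpha_{1,2}+S^\alpha_{2,1}+T_1^\alpha\lesssim S^\alpha_{2,2}$ by H\"older's inequality in Orlicz spaces. The corollary therefore follows from Theorems~\ref{thm:nec} and~\ref{thm:upper}.

If $p_*\le2$, the range of $\alpha$ in Theorem~\ref{thm:upper} is exact for every nonzero kernel. If $p_*>2$, $d\ge2$, and $p\ge1$, it is optimal for the class of bounded kernels, apart from the endpoint $\alpha=1/2$. We do not decide that endpoint, nor the range $1/p_*<\alpha\le1/2$ when $d=1$ or $p<1$. We also do not treat general Young functions. By Corollary~\ref{cor:main}, a condition that is both necessary and sufficient must lie outside the logarithmic scale.

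The proof of Theorem~\ref{thm:upper} has two parts. First, a Mellin transform in one variable reduces the bilinear kernel to linear kernels that are approximate eigenfunctions of dilations. These satisfy an estimate of Christ--Seeger type, uniformly in the eigenvalue. This handles the terms in which only one function is concentrated. Second, two concentrated functions can destroy the cancellation on many scales, as in \cite{Honzik}. We record these scales in positive weights, and we use the joint condition to show that the two symbols cannot both keep concentrating along the same chain of cubes.

Section~\ref{sec:prelim} fixes the notation and the stopping construction. Section~\ref{sec:sparse} contains the local estimates and the proofs of Theorem~\ref{thm:sparse} and Corollary~\ref{cor:weak}. Theorems~\ref{thm:nec} and~\ref{thm:upper} are proved in Section~\ref{sec:joint}.

\section{Preliminaries}\label{sec:prelim}

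\subsection{Notation and sparse families}

We normalize $\|\Omega\|_\infty\le1$. We write $\av f_{r,Q}=(\fint_Q|f|^r)^{1/r}$, $M_rf=\sup_{Q}\av f_{r,Q}\one_Q$, and $M=M_1$. The side length of a cube is $\ell(Q)=2^{j_Q}$. A family of cubes is $\eta$-sparse if its members $Q$ contain pairwise disjoint subsets of measure at least $\eta|Q|$.

For a sequence indexed by a $\frac12$-sparse family, put $\|x_Q\|_{\ell^q}=(\sum_Q|Q||x_Q|^q)^{1/q}$, with the supremum if $q=\infty$. Then
\begin{equation}\label{eq:embed}
\|\av f_{r,3Q}\|_{\ell^q}\lesssim\|M_rf\|_q\lesssim\|f\|_q,\qquad 1\le r<q\le\infty.
\end{equation}

Given a cube $P$, an exponent $t$, and $\psi\in L^t(P)$, let $\omega=\av\psi_{t,P}$. The \emph{levels} of $\psi$ are
\[
\psi^{(1)}=\psi\one_{\{|\psi|\le4\omega\}},\qquad
\psi^{(m)}=\psi\one_{\{2^m\omega<|\psi|\le4^m\omega\}},\quad m=2,4,8,\dots
\]
Their sum is $\psi$. Sums over levels always run over powers of two.

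\begin{lem}\label{lem:levels}
Let $1<q\le\infty$, $t=q'$, and $m\ge1$.

\textup{(i)} We have $\av{\psi^{(m)}}_{t,P}\lesssim m^{-\alpha}\av\psi_{t,\alpha,P}$.

\textup{(ii)} If $|u_Q|\lesssim8^m$ and $\av{u_Q}_{t,3Q}\lesssim1$, then $\|\av{u_Qf}_{1,3Q}\|_{\ell^q}\lesssim m^{1/q}\|f\|_q$.
\end{lem}

\begin{proof}
For (i), let $m\ge2$ and $\gamma=\av\psi_{t,\alpha,P}$. If $\gamma\ge2^{m/2}\omega$, the claim is immediate. Otherwise $|\psi|/\gamma>2^{m/2}$ wherever $\psi^{(m)}\ne0$, and the claim follows from the definition of $\gamma$.

For (ii), we may assume $q<\infty$. Define $\rho$ by $\rho'=t(1+1/m)$. Then $\av{u_Q}_{\rho',3Q}\lesssim1$, so $\av{u_Qf}_{1,3Q}\lesssim\av f_{\rho,3Q}$. Since $(q/\rho)'\le t(m+1)$, the maximal theorem gives $\|M_\rho f\|_q^q\lesssim m\|f\|_q^q$.
\end{proof}

\subsection{Smooth truncations and limiting forms}

Let $\chi$ be a smooth nonincreasing function that equals $1$ on $[0,1/4]$ and $0$ on $[1/2,\infty)$. Let $\Lambda_j(f_1,f_2,f_3)$ be the trilinear form with kernel
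\[
[\chi(2^{-j}|w|)-\chi(2^{1-j}|w|)]K,\qquad w=(x_3-x_1,x_3-x_2).
\]
This kernel is $O(2^{-2dj})$, and the three points are within $2^j$ of each other on its support.

The only result on rough operators that we use is the following bound from \cite{GHH,Barron}, stated in this form in \cite[Lemma~2.1]{Wu}. If $1<q_a<\infty$ and $\sum_a1/q_a=1$, then
\begin{equation}\label{eq:GHH}
\sup_{\mu<\nu}\Bigl|\sum_{\mu<j\le\nu}\Lambda_j(f_1,f_2,f_3)\Bigr|\lesssim\prod_{a=1}^3\|f_a\|_{q_a}.
\end{equation}
For smooth compactly supported inputs, the truncated operators converge in $L^{q_3'}$ as $\mu\to-\infty$ and $\nu\to\infty$. By \eqref{eq:GHH} and density, they do so for all $f_a\in L^{q_a}$. Expanding the symbols and using H\"older's inequality, we see that the truncated commutators of functions in $L^\infty_c$ converge in $L^1_{\rm loc}$. This limit defines the commutators.

By Fatou's lemma, it suffices to prove the upper bounds uniformly for truncations. In those proofs we fix $\mu<\nu$ and set $\Lambda_j=0$ for $j\notin(\mu,\nu]$. When the arguments of a form are named $F,G,H$ or $\beta$, they may occupy the three positions in any fixed order.

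\subsection{Stopping trees}\label{sec:trees}

Fix a dyadic cube $Q$. Suppose that we are given countably many nonnegative $\phi_\iota\in L^1(3Q)$, and weights $c_\iota>0$ with $\sum c_\iota\lesssim1$. Discard the functions that vanish, and put
\[
h=\sum_\iota c_\iota\frac{\phi_\iota\one_{3Q}}{\av{\phi_\iota}_{1,3Q}},\qquad \mathcal E=\{Mh>C\}.
\]
Here $C$ is so large that $|\mathcal E|\le|Q|/2$. The \emph{Whitney cubes}, always denoted by $L$, are the maximal dyadic cubes with $9L\subset\mathcal E$. They partition $\mathcal E$. We keep only those that meet $3Q$, and these are contained in $3Q$. For functions on $3Q$, set
\[
\|f\|_{\Y_r}=\max\Bigl\{\|f\|_{L^\infty(3Q\setminus\mathcal E)},\ \sup_L\av f_{r,L}\Bigr\}.
\]
If $\widehat L$ is the parent of $L$, then $9\widehat L\not\subset\mathcal E$. Hence $\|h\|_{\Y_1}\lesssim1$, and so
\begin{equation}\label{eq:stop}
\|\phi_\iota\|_{\Y_1}\lesssim c_\iota^{-1}\av{\phi_\iota}_{1,3Q}.
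\end{equation}

The tree $\cT=\cT(Q)$ consists of the dyadic cubes $R\subset Q$ that lie in no Whitney cube. Equivalently, $9R\not\subset\mathcal E$. We need two geometric facts.
\begin{itemize}
\item[(W1)] If $R\in\cT$ and $L$ meets $3R$, then $j_L\le j_R$, and hence $L\subset3R$. Otherwise we would have $9R\subset9L$.
\item[(W2)] If $j_{L'}\ge j\ge j_L+2$, then $\operatorname{dist}(L,L')>2^j$. Otherwise we would have $9\widehat L\subset9L'$.
\end{itemize}
For $R\in\cT$, define
\[
\Lambda_R(f_1,f_2,f_3)=\Lambda_{j_R}(f_1,f_2,f_3\one_R),\qquad \Gamma=\Gamma_Q=\sum_{R\in\cT}\Lambda_R.
\]
The form $\Lambda_R$ depends only on the restrictions of its arguments to $3R$. The size of the kernel and (W1) give
\begin{equation}\label{eq:size}
|\Lambda_R(F,G,H)|\lesssim|R|\av F_{1,3R}\av G_{1,3R}\av H_{1,3R},\qquad \av f_{r,3R}\le\|f\|_{\Y_r}.
\end{equation}

Given $f_1\in L^\infty_c$, we translate the dyadic lattice so that some cube $Q_0$ in it contains the $2^\nu$-neighborhood of the support of $f_1$. We perform the construction on $Q_0$, then on each Whitney cube contained in $Q_0$, and so on. The top cubes form a $\frac12$-sparse family $\cS$, and every dyadic $R\subset Q_0$ belongs to exactly one tree. The truncated form is therefore $\sum_{Q\in\cS}\Gamma_Q$.

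The same decomposition applies to commutators. On the tree $\cT(Q)$, we replace each symbol $b$ by $b^{3Q}$ before expanding the differences, as in \cite{LOR,Wu}.

\section{A sparse domination principle}\label{sec:sparse}

\subsection{A cancellation estimate}

In this subsection, $\mathcal L$ is any family of disjoint dyadic cubes in $3Q$, and $s\ge1$ is an integer with $j_L+s\le j_Q$ for all $L\in\mathcal L$. Fix points $z_L\in L$, and write
\[
u_L(x)=2^{-(j_L+s)d}u\bigl(2^{-(j_L+s)}(x-z_L)\bigr).
\]
Let $\eta\in C_c^\infty(B(0,1))$ be even with integral $1$, and let $\eta_\rho=\rho^{-d}\eta(\cdot/\rho)$. Put
\[
\epsilon=2^{-s/2},\qquad u^\sharp=u-u*\eta_\epsilon.
\]

The next lemma follows the $L^2$ method of \cite{Christ,CR,Seeger}, and its counting of directions is related to that in \cite{Seeger}. The point is the uniformity in $\tau$.

\begin{lem}\label{lem:linear}
Let $u$ be supported in the closed unit ball, with $\|u\|_2\le1$. Suppose that, for some $\tau\in\R$,
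\begin{equation}\label{eq:eigen}
\|u(e^t\cdot)-e^{i\tau t}u\|_2\lesssim t,\qquad 0\le t\le1.
\end{equation}
Then, uniformly in $\tau$,
\[
\sum_{L\in\mathcal L}|L|\Bigl|\int(u^\sharp)_LG\Bigr|\lesssim2^{-s/72}|Q|\|G\|_\infty.
\]
\end{lem}

\begin{proof}
We may assume that $\mathcal L$ is finite and $\|G\|_\infty=1$. Put $\lambda=\epsilon^{-1/36}$ and $v=u\min\{1,\lambda/|u|\}$. Since $\|u-v\|_1\le1/\lambda$, the function $u-v$ contributes $O(\epsilon^{1/36}|Q|)$.

The radial projection onto a disc is $1$-Lipschitz and commutes with rotations, so $v$ satisfies \eqref{eq:eigen}. So does $\varphi=v^\sharp$, because
\[
(v*\eta_\epsilon)(e^t\cdot)=v(e^t\cdot)*\eta_{e^{-t}\epsilon},\qquad\|\eta_{e^{-t}\epsilon}-\eta_\epsilon\|_1\lesssim t.
\]
Moreover, $\varphi$ is supported in $|x|\le2$, and
\[
|\varphi|\lesssim\lambda,\qquad|\widehat\varphi(\xi)|\lesssim\min\{1,\epsilon|\xi|\}|\widehat v(\xi)|.
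\]

We claim that, for each $L$,
\begin{equation}\label{eq:gram}
\sum_{L':\,j_{L'}\le j_L}|L'|\Bigl|\int\varphi_L\overline{\varphi_{L'}}\Bigr|\lesssim\lambda\epsilon^{1/12}=\epsilon^{1/18}.
\end{equation}
This implies $\|\sum c_L|L|\varphi_L\|_2^2\lesssim\epsilon^{1/18}|Q|$ whenever $|c_L|\le1$. The sum is supported in a fixed dilate of $Q$, so the lemma then follows from the Cauchy--Schwarz inequality.

To prove \eqref{eq:gram}, rescale and translate so that $\varphi_L=\varphi$. The relevant cubes $L'$ then have side length at most $2^{-s}$, and $z'=z_{L'}$ satisfies $|z'|\le4$. In particular, $\sum|L'|\lesssim1$. We have $\varphi_{L'}=\rho^{-d}\varphi((\cdot-z')/\rho)$, where $1/\rho$ is a positive integer. Since $|L'|\int|\varphi_{L'}g|\lesssim\lambda\int_{L'}Mg$, duality gives
\begin{equation}\label{eq:L2sum}
\Bigl\|\sum_{L'}|L'||\varphi_{L'}|\Bigr\|_2\lesssim\lambda.
\end{equation}

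Let $\theta_0=\epsilon^{1/6}/2$ and $\theta=1-e^{-t}\in[0,\theta_0]$. Put $r_t=\varphi(e^t\cdot)-e^{i\tau t}\varphi$, so that $\|r_t\|_1+\|r_t\|_2\lesssim\theta_0$. The identity $e^tx-z'=e^t(x+\theta z'-z')$ gives
\[
\varphi_{L'}(e^tx)=e^{i\tau t}\varphi_{L'}(x+\theta z')+(r_t)_{L'}(x+\theta z').
\]
Now replace $x$ by $e^tx$ in the inner product. The two factors $e^{i\tau t}$ cancel, and we obtain
\[
\int\varphi\overline{\varphi_{L'}}
=\int\varphi(x)\overline{\varphi_{L'}(x+\theta z')}\,dx+O(\lambda\theta_0)
+O\Bigl(\int|r_t(x)||\varphi_{L'}(e^tx)|\,dx\Bigr).
\]
By \eqref{eq:L2sum}, the error terms contribute $O(\lambda\theta_0)$ to \eqref{eq:gram}.

Average the main term over $\theta\in[0,\theta_0]$. The segment $[0,\theta_0z'/\rho]$ consists of $1/\rho$ translates of $[0,\theta_0z']$. The average is therefore bounded by a constant times
\[
\lambda\Bigl\|\fint_0^{\theta_0}\varphi(\cdot+\theta z'/\rho)\,d\theta\Bigr\|_1
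\le\lambda\Bigl\|\fint_0^{\theta_0}\varphi(\cdot+\theta z')\,d\theta\Bigr\|_1
\lesssim\lambda\Psi(z'),
\]
where, by the Cauchy--Schwarz inequality and Plancherel's theorem, we may take
\[
\Psi(z')^2=\int|\widehat\varphi(\xi)|^2\min\{1,|\theta_0\,\xi\cdot z'|^{-2}\}\,d\xi.
\]
The frequencies $|\xi|\le\epsilon^{-1/2}$ contribute $O(\epsilon)$ to $\Psi^2$. Fix $\xi$ with $|\xi|>\epsilon^{-1/2}$. If $|\xi\cdot z'|\ge\epsilon^{1/6}|\xi|$, the minimum is $O(\epsilon^{1/3})$. The remaining cubes $L'$ lie in a bounded part of a slab of width $O(\epsilon^{1/6})$, so their total measure is $O(\epsilon^{1/6})$. Thus $\sum|L'|\Psi(z')^2\lesssim\epsilon^{1/6}$, and the Cauchy--Schwarz inequality proves \eqref{eq:gram}.
\end{proof}

\begin{prop}\label{prop:cancel}
For $L\in\mathcal L$, let $\beta_L$ be supported in $L$, with $\int\beta_L=0$ and $\|\beta_L\|_1\le|L|$. Then
\[
\sum_{L\in\mathcal L}|\Lambda_{j_L+s}(\beta_L,G,H)|\lesssim2^{-s/144}|Q|\|G\|_\infty\|H\|_\infty.
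\]
\end{prop}

\begin{proof}
Assume $|G|,|H|\le1$, and write $j=j_L+s$. In each of the three positions of $\beta_L$, a linear change of variables gives
\[
\Lambda_j(\beta_L,G,H)=\int\beta_L(z)\iint k(x,y)G(z+2^jx)H(z+2^jy)\,dx\,dy\,dz.
\]
The function $k$ is bounded and supported in $|x|,|y|\le1$. Since $\Omega$ is homogeneous, the same is true of $\widetilde k(x,y)=\partial_tk(e^tx,e^ty)|_{t=0}$.

Put $G_j=G*\eta_{2^j\epsilon}$ and $H_j=H*\eta_{2^j\epsilon}$, and split
\[
G\otimes H=G_j\otimes H_j+(G-G_j)\otimes H+G_j\otimes(H-H_j).
\]
For the first term, the inner integral is Lipschitz in $z$ with constant $O(2^{-j}/\epsilon)$. The cancellation of $\beta_L$ then gives the bound $2^{-s/2}|L|$.

The other two terms are treated in the same way, so we consider the second. Its inner integral is $O(V_j(z))$, where
\[
V_j(z)^2=\int\Bigl|\int k(\cdot,y)^\sharp(x)\,G(z+2^jx)\,dx\Bigr|^2dy.
\]
Choose $z_L\in L$ with $2V_j(z_L)\ge\sup_LV_j$. It suffices to show that
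\begin{equation}\label{eq:V}
\sum_L|L|V_{j_L+s}(z_L)^2\lesssim2^{-s/72}|Q|.
\end{equation}

For $\tau\in\R$ and $\vartheta\in S^{d-1}$, define
\[
u^{\tau,\vartheta}(x)=\int_0^\infty k(x,\rho\vartheta)\rho^{d/2+i\tau}\frac{d\rho}\rho.
\]
Define $\widetilde u^{\tau,\vartheta}$ from $\widetilde k$ in the same way, and put $n(\tau,\vartheta)=\|u^{\tau,\vartheta}\|_2+\|\widetilde u^{\tau,\vartheta}\|_2$. We use counting measure on $S^0$. Plancherel's theorem in the variable $\log\rho$ gives
\[
\iint n^2\,d\tau\,d\vartheta\lesssim1,\qquad
V_j(z_L)^2=\frac1{2\pi}\iint\Bigl|\int\bigl((u^{\tau,\vartheta})^\sharp\bigr)_LG\Bigr|^2d\tau\,d\vartheta.
\]
The substitution $\rho\mapsto e^t\rho$ shows that
\[
\frac{d}{dt}\bigl[e^{-t(d/2+i\tau)}u^{\tau,\vartheta}(e^tx)\bigr]=e^{-t(d/2+i\tau)}\widetilde u^{\tau,\vartheta}(e^tx).
\]
Hence $u^{\tau,\vartheta}/n$ satisfies the hypotheses of Lemma~\ref{lem:linear}. In the square above, bound one factor trivially by $O(n)$, and sum the other over $L$ by the lemma. Integration in $\tau$ and $\vartheta$ proves \eqref{eq:V}.
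\end{proof}

\subsection{The localized rough form}

We return to the tree $\cT(Q)$ and its Whitney cubes. For $R\in\cT$ and $s\ge0$, let $A_{R,s}$ be the union of the cubes $L\subset3R$ with $j_L=j_R-s$. For fixed $s$, these sets have overlap at most $3^d$.

\begin{lem}\label{lem:local}
Let $1<r\le2$ and $\varepsilon=1/(288r')$. The following estimates hold uniformly in $r$.

\textup{(i)} If $\beta$ is supported in $\mathcal E$ and has mean zero on each Whitney cube, then
\[
\Bigl|\sum_{R\in\cT}\Lambda_R(\beta\one_{A_{R,s}},G,H)\Bigr|\lesssim2^{-\varepsilon s}|Q|\|\beta\|_{\Y_1}\|G\|_{\Y_r}\|H\|_{\Y_r}.
\]

\textup{(ii)} If $R\in\cT$, $N\ge1$, and $\beta$ has mean zero on every dyadic cube in $3R$ of side length $2^{-N}\ell(R)$, then
\[
|\Lambda_R(\beta,G,H)|\lesssim2^{-\varepsilon N}|R|\|\beta\|_\infty\|G\|_{\Y_r}\|H\|_{\Y_r}.
\]

\textup{(iii)} We have $|\Gamma(F,G,H)|\lesssim r'|Q|\|F\|_{\Y_1}\|G\|_{\Y_r}\|H\|_{\Y_r}$.
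\end{lem}

\begin{proof}
Normalize all the norms to be $1$. By \eqref{eq:size}, the left side of (i) is
\begin{equation}\label{eq:trivial}
O\bigl(|Q|\|G\|_{\Y_1}\|H\|_{\Y_1}\bigr).
\end{equation}
This settles the case $s\le1$.

Let $s\ge2$, and restrict the function in the third position to $Q$. We claim that the sum in (i) equals
\[
\sum_{L:\,j_L+s\le j_Q}\Lambda_{j_L+s}(\beta\one_L,G,H).
\]
If $\beta$ is in the third position, this holds because every strict ancestor of $L$ inside $Q$ belongs to $\cT$. Otherwise, note that the cubes of $\cT$ of side length $2^j$ cover $Q$, apart from the Whitney cubes $L'$ with $j_{L'}\ge j$. By (W2), these do not interact with $L$ at the scale $j=j_L+s$. This proves the claim.

Truncate $G$ and $H$ at height $\lambda$, where $\lambda^{r+1}=2^{s/144}$. The parts above that height have $\Y_1$ norm at most $\lambda^{1-r}$. Proposition~\ref{prop:cancel} and \eqref{eq:trivial} now give the bound
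\[
(\lambda^22^{-s/144}+\lambda^{1-r})|Q|\lesssim2^{-\varepsilon s}|Q|.
\]
Part (ii) follows from the same truncation. Here we apply Proposition~\ref{prop:cancel} with top cube $R$, with $s=N$, and with all dyadic cubes in $3R$ of side length $2^{-N}\ell(R)$.

For (iii), let $\E f$ be obtained by replacing $f$ on each Whitney cube by its mean. Then $\|\E f\|_\infty\le\|f\|_{\Y_1}$. We have
\begin{align*}
\Gamma(F,G,H)={}&\Gamma(F-\E F,G,H)+\Gamma(\E F,G-\E G,H)\\
&+\Gamma(\E F,\E G,H-\E H)+\Gamma(\E F,\E G,\E H).
\end{align*}
By (W1), the first three terms are bounded by summing (i) over $s\ge0$, and $\sum_s2^{-\varepsilon s}\lesssim r'$. For the last term, write $\Gamma$ as the sum of $\Lambda_R$ over all $R\subset Q$, minus the corresponding sums for the cubes $L\subset Q$. Each of these sums is a truncated form of functions restricted to $3Q$ or $3L$. By \eqref{eq:GHH}, the last term is $O(|Q|+\sum|L|)=O(|Q|)$.
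\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
By monotonicity of averages, we may assume $r\le2$. Run the construction of Section~\ref{sec:trees} with the functions $|(b^{3Q})^mf_a|^{r_a}$, where $0\le m\le k$ and $a=1,2,3$. On each tree, expand the commutator by the binomial theorem, and apply Lemma~\ref{lem:local}(iii) and \eqref{eq:stop} to each term. The cubes $3Q$ with $Q\in\cS$ form the required sparse family.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
We use the standard description of $L^{p,\infty}$ by major subsets. By dilation invariance and symmetry, it suffices to consider $\|f_1\|_1=\|f_2\|_q=1$ and a bounded set $E$ with $|E|=1$. We must find $E'\subset E$ with $|E'|\ge1/2$ such that $|\av{T_\Omega(f_1,f_2),f_3}|\lesssim1$ whenever $|f_3|\le\one_{E'}$.

Fix $1<r<q$. For large $C$, take
\[
E'=E\cap\{Mf_1\le C\}\cap\{M_rf_2\le C\}.
\]
Apply Theorem~\ref{thm:sparse} with $k=0$ and $r_1=1$. Only cubes that meet $E'$ contribute, and on these the averages of $f_1$ and $f_2$ are at most $C$. The sparse sum is therefore bounded by a constant times
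\[
\int\min\{Mf_1,C\}\,M_r\one_E\le\|\min\{Mf_1,C\}\|_{(2r)'}\|M_r\one_E\|_{2r}\lesssim1.\qedhere
\]
\end{proof}

\subsection{Two concentrated functions}

Suppose that $F$ and $G$ are normalized in $\Y_1$, but are large in $\Y_r$. The next proposition locates the resulting loss. We fix $1<r\le2$, and constants may now depend on $r$.

\begin{prop}\label{prop:two}
There are integers $C_1,C_2\ge1$, depending only on $d$ and $r$, with the following property. Let $n_1,n_2\ge2$ be integers with $n_1\le2^{n_2}$, and suppose that
\[
\|F\|_{\Y_1},\ \|G\|_{\Y_1},\ \|H\|_{\Y_r}\le1,\qquad\|F\|_{\Y_r}\le2^{n_1},\qquad\|G\|_{\Y_r}\le2^{n_2}.
\]
For each $\kappa\in\{1,2,4,\dots\}$ with $\kappa<2r'n_2$, put
\[
\sigma=C_1\min\{\kappa,n_1\},\qquad N=C_2\max\{\kappa,n_1\}.
\]
There are functions $W_\kappa=\sum_{R\in\cT}w_R$, where $w_R=w_{R,\kappa}$, such that
\[
|\Gamma(F,G,H)|\lesssim|Q|\log n_2+\sum_\kappa\int|G|W_\kappa,
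\]
and the following properties hold.
\begin{itemize}
\item[(a)] We have $0\le w_R\lesssim\one_{3R}$ and $W_\kappa\lesssim N$. The function $w_R$ is constant on dyadic cubes of side length $2^{-N}\ell(R)$.
\item[(b)] For every $\phi$, we have $\int|\phi|W_\kappa\lesssim\sigma|Q|\|\phi\|_{\Y_1}$.
\item[(c)] For every dyadic cube $P$, we have $\sum_{R\subset P}\int w_R\lesssim2^{-\kappa/2}|P\cap Q|$.
\end{itemize}
\end{prop}

\begin{proof}
\emph{Step 1: decomposition of $G$.}
Let $\mathcal J_\kappa$ consist of the maximal dyadic cubes $J$ that lie in a Whitney cube and satisfy $\av G_{1,J}>2^\kappa$. Let $E_\kappa$ be their union, so that $\|\one_{E_\kappa}\|_{\Y_1}\le2^{-\kappa}$. Let $\E_\kappa G$ be obtained by replacing $G$ on each $J\in\mathcal J_\kappa$ by its mean. Then $|\E_\kappa G|\le2^{\kappa+d}$.

The function $G_\kappa=\E_{2\kappa}G-\E_\kappa G$ is supported in $E_\kappa$ and satisfies
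\[
|G_\kappa|\lesssim4^\kappa,\qquad\int_JG_\kappa=0,\qquad\int_J|G_\kappa|\le2\int_J|G|\qquad(J\in\mathcal J_\kappa).
\]
If $\kappa_*$ is the least power of two with $\kappa_*\ge2r'n_2$, then
\[
G=\E_1G+\sum_{\kappa<\kappa_*}G_\kappa+(G-\E_{\kappa_*}G).
\]
The first term contributes $O(|Q|)$ by Lemma~\ref{lem:local}(iii).

By H\"older's inequality, the last term has $\Y_1$ norm at most $2\cdot2^{n_2}2^{-\kappa_*/r'}\le2^{1-n_2}$. If $\rho'=r'n_1$, then $\|F\|_{\Y_\rho}\le2$, again by H\"older's inequality. Lemma~\ref{lem:local}(iii), with exponent $\rho$, bounds the contribution of the last term by $O(n_12^{-n_2}|Q|)=O(|Q|)$.

There are $O(\log n_2)$ remaining terms. We fix one of them, $G_\kappa$.

\emph{Step 2: removal of the small Whitney cubes.}
Put $A_R=\bigcup_{0\le s\le\sigma}A_{R,s}$. For every dyadic cube $P$,
\begin{equation}\label{eq:AR}
\sum_{R\in\cT,\ R\subset P}|A_R|\lesssim\sigma|P\cap Q|.
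\end{equation}
Choose $C_1\ge2/\varepsilon$. If $\kappa\ge n_1$, apply Lemma~\ref{lem:local}(i) with $\beta=G_\kappa$. Since $\sum_{s>\sigma}2^{-\varepsilon s}2^{n_1}\lesssim1$, we obtain
\begin{equation}\label{eq:case1}
\Gamma(F,G_\kappa,H)=\sum_R\Lambda_R(F,G_\kappa\one_{A_R},H)+O(|Q|).
\end{equation}
If $\kappa<n_1$, apply it instead with $\beta=F-\E F$, and use $\sum_{s>\sigma}2^{-\varepsilon s}4^\kappa\lesssim1$. The term $\Gamma(\E F,G_\kappa,H)$ is $O(|Q|)$ by Lemma~\ref{lem:local}(iii). Hence
\begin{equation}\label{eq:case2}
\Gamma(F,G_\kappa,H)=\sum_R\Lambda_R((F-\E F)\one_{A_R},G_\kappa,H)+O(|Q|).
\end{equation}

\emph{Step 3: removal of the small cubes $J$.}
Let $D_R$ be the union of the cubes $J\in\mathcal J_\kappa$ in $3R$ with $j_J\ge j_R-N$. In \eqref{eq:case1} and \eqref{eq:case2}, split $G_\kappa$ into its parts on and off $D_R$.

The part off $D_R$ has the cancellation required in Lemma~\ref{lem:local}(ii). This remains true after multiplication by $\one_{A_R}$, because each $J$ lies in a single Whitney cube. Only cubes $R$ with $A_R\ne\emptyset$ occur, and for these $|R|\le2^{\sigma d}|A_R|$. By \eqref{eq:AR}, the total contribution of this part is
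\[
O\bigl(2^{-\varepsilon N}4^\kappa2^{n_1}\sigma2^{\sigma d}|Q|\bigr).
\]
This is $O(|Q|)$ if $C_2$ is large enough. We also take $C_2\ge C_1$, so that $N\ge\sigma$.

By \eqref{eq:size}, the part on $D_R$ contributes $O(\int|G|w_R)$ in either case, where
\[
w_R=\Bigl(\one_{A_R}+\frac{|A_R|}{|R|}\Bigr)\one_{D_R}.
\]

\emph{Step 4: properties of the weights.}
A point of $J$ can lie in $D_R$ only if $j_J\le j_R\le j_J+N$. This gives $W_\kappa\lesssim N$, and the rest of (a) is clear. By \eqref{eq:size} and the definition of $\Y_1$,
\[
\int|\phi|w_R\lesssim|A_R|\|\phi\|_{\Y_1}.
\]
Together with \eqref{eq:AR}, this proves (b). For (c), take $\phi=\one_{E_\kappa}$ and use $\sigma2^{-\kappa}\lesssim2^{-\kappa/2}$.
\end{proof}

\section{Joint oscillation conditions for bilinear commutators}\label{sec:joint}

\subsection{Necessary conditions}

The example for part (i) of Theorem~\ref{thm:nec} is modelled on the familiar obstruction to borderline bumps in the linear theory; compare \cite{Perez,HLO}. The example for part (ii) is a quantitative version of the dimensional construction in \cite{Honzik}.

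We use the elementary estimate
\begin{equation}\label{eq:indicator}
\av{\one_V}_{t,\alpha,Q}\simeq\rho^{1/t}\log^\alpha(e/\rho),\qquad\rho=|V\cap Q|/|Q|.
\end{equation}
In each example, the two symbols have separated supports, so the commutator forms are absolutely convergent integrals. Only cubes that meet both supports contribute to $\cO_\alpha$.

\begin{proof}[Proof of Theorem~\ref{thm:nec}]
(i) Write $q=p_*$. After interchanging the symbols if necessary, we have $p_a=q$ for some $a\in I_1$. Choose $c\in I_2\setminus\{a\}$, and let $o$ be the remaining position.

We have $K=k(x_c-x_a,x_o-x_a)$, where $k\ne0$ is homogeneous of degree $-2d$. By Lebesgue differentiation, there are disjoint closed balls $B_c$ and $B_o$, not containing $0$, such that
\[
\Phi(z)=\iint_{B_c\times B_o}k(x-z,y-z)\,dx\,dy
\]
satisfies $\Phi(0)\ne0$. The function $\Phi$ is continuous near $0$. Choose $\delta$ so small that $B(0,2\delta)$ misses both balls and $|\Phi-\Phi(0)|\le|\Phi(0)|/2$ on $B(0,\delta)$. Choose $\lambda$ so large that the balls $\lambda^nB_c$ and $\lambda^nB_o$, $n\ge1$, are pairwise disjoint. Set
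\[
b_1=\one_{B(0,\delta)},\qquad b_2=\sum_{n\ge1}n^{-1/q}\lambda^{nd/q'}\one_{\lambda^nB_c}.
\]
If $Q$ meets both supports, then $\ell=\ell(Q)\gtrsim1$, and
\[
\av{b_1^Q}_{q',1/q,Q}\lesssim\ell^{-d/q'}\log^{1/q}(e+\ell),\qquad
\|b_2^Q\|_{L^\infty(Q)}\lesssim\ell^{d/q'}\log^{-1/q}(e+\ell).
\]
Every integrability exponent in $\cO_{1/q}$ is at most $q'$. Hence $\cO_{1/q}<\infty$.

Take $f_a=b_1$, and let $f_{i,n}=\lambda^{-nd/p_i}\one_{\lambda^nB_i}$ for $i\in\{c,o\}$. On the supports of these functions, the product of the symbol differences is $\pm b_2(x_c)$, with a fixed sign. Let $\epsilon_n$ be independent random signs.

Suppose that $p\ge1$, so that $1/q'=1/p_c+1/p_o$. By homogeneity, the commutator form of $f_a,f_{c,n},f_{o,n}$ equals
\[
\pm n^{-1/q}\int_{B(0,\delta)}\Phi(\lambda^{-n}z)\,dz,
\]
which has modulus comparable to $n^{-1/q}$. Test the form on $f_a$ and the finite sums $\sum\epsilon_n\gamma_nf_{c,n}$ and $\sum\epsilon_n\gamma_n'f_{o,n}$, and take the expectation. Boundedness would give
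\[
\sum n^{-1/q}|\gamma_n\gamma_n'|\lesssim\Bigl(\sum|\gamma_n|^{p_c}\Bigr)^{1/p_c}\Bigl(\sum|\gamma_n'|^{p_o}\Bigr)^{1/p_o}.
\]
By duality, this forces $\sum1/n<\infty$, a contradiction.

If $p<1$, then $a\ne3$. Let $i$ be the other input position, and let $h_n$ be the commutator applied to $f_a$ and $f_{i,n}$. On $\lambda^nB_3$ we have $|h_n|\lesssim n^{-1/q}\lambda^{-nd/p}$, and the mean of $h_n$ on that ball has this order of magnitude. Hence $\int_{\lambda^nB_3}|h_n|^p\gtrsim n^{-p/q}$. For each $n$, the expectation of $|\sum_l\epsilon_l\gamma_lh_l|^p$ is at least $\frac12|\gamma_nh_n|^p$. Boundedness would therefore give
\[
\sum n^{-p/q}|\gamma_n|^p\lesssim\Bigl(\sum|\gamma_n|^{p_i}\Bigr)^{p/p_i}.
\]
Since $1/p=1/q+1/p_i$, this again forces $\sum1/n<\infty$.

(ii) Choose distinct $a\in I_1$ and $c\in I_2$ that minimize $\theta=1/p_a'+1/p_c'$, and let $o$ be the remaining position. For large $n$ and a small constant $c_0$, put
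\[
\delta=c_0n^{-d},\qquad V_1=\bigcup_{z\in\mathbb Z^d,\ |z|\le n}B(z,\delta),\qquad V_2=V_1+\tfrac12e_1.
\]
The directions of the vectors in $V_2-V_1$ lie in $O(n^d)$ caps of radius $O(\delta)$. Since $d\ge2$, these caps cover at most half of $S^{d-1}$ when $c_0$ is small. Choose $\omega:S^{d-1}\to\{-1,1\}$ with mean zero and equal to $1$ on the caps. Define
\[
\Omega_n(x_3-x_1,x_3-x_2)=\omega\Bigl(\frac{x_c-x_a}{|x_c-x_a|}\Bigr).
\]
Averaging over simultaneous rotations of the two variables shows that $\Omega_n$ has mean zero.

Take $f_a=b_1=\one_{V_1}$, $f_c=b_2=\one_{V_2}$, and $f_o=\one_{B(0,n/2)\setminus(V_1\cup V_2)}$. On these supports, the kernel is positive and the product of the symbol differences is a constant $\pm1$. For fixed $x_o$, each dyadic scale between $1$ and $n$, with boundedly many exceptions, contributes at least a constant times $\delta^{2d}$. The form thus has modulus $\gtrsim\delta^{2d}n^d\log n$. Since $\prod_i\|f_i\|_{p_i}\simeq n^d\delta^{d/p_a+d/p_c}$, the commutator has norm $\gtrsim\delta^{d\theta}\log n$.

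If $Q$ meets both $V_1$ and $V_2$, then $|Q\cap V_i|\lesssim\delta^d|Q|$. In particular, $|b_1^Qb_2^Q|\lesssim\delta^d(b_1+b_2)+\delta^{2d}$. We also have $\theta\le1+1/p_i'$ for $i\in I_1\cap I_2$. By \eqref{eq:indicator}, it follows that
\[
\cO_\alpha\lesssim\delta^{d\theta}\log^{2\alpha}n.
\]
Divide the form by $\cO_\alpha\prod_i\|f_i\|_{p_i}$, and regard it as a functional of $\Omega$. We obtain bounded linear functionals on the mean-zero subspace of $L^\infty(S^{2d-1})$, with norms $\gtrsim\log^{1-2\alpha}n$. The uniform boundedness principle provides a single $\Omega$ on which they are unbounded.

(iii) Take $b_1=\one_{B(0,\delta)}$ with $\delta<1/4$, and $b_2=\one_{B(e_1,1/2)}$. In every nonzero term of the expanded commutator, the symbols occupy distinct positions $a$ and $c$. There the kernel is $O((1+|x_o|)^{-2d})$, where $o$ is the remaining position. Since $(p_1,p_2,p_3)=(2,2,\infty)$, such a term is bounded by a constant times
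\[
\|b_1f_a\|_1\|b_2f_c\|_1\|f_o\|_{p_o}\lesssim\delta^{d/2}\prod_i\|f_i\|_{p_i}.
\]
On the other hand, $S^\alpha_{2,2}\gtrsim\delta^{d/2}\log^\alpha(1/\delta)$ for small $\delta$. Let $\delta\to0$.
\end{proof}

\subsection{Sufficient conditions}

We need two lemmas. The first is a John--Nirenberg estimate for the weights of Proposition~\ref{prop:two}.

\begin{lem}\label{lem:JN}
Let $\kappa,N\ge1$ be integers. For each dyadic cube $R$, let $0\le w_R\lesssim\one_{3R}$ be constant on dyadic cubes of side length $2^{-N}\ell(R)$. Suppose that $\sum_{R\subset P}\int w_R\lesssim2^{-\kappa/2}|P|$ for all dyadic $P$. Put $Z_j=\sum_{j_R\le j}w_R$. Then there is a constant $C$ such that
\[
|\{x\in P:Z_{j_P}(x)>CNk\}|\le2^{-\kappa k/2}|P|,\qquad k=1,2,\dots
\]
\end{lem}

\begin{proof}
We have $\int_PZ_{j_P}\le C_02^{-\kappa/2}|P|$, and each single scale contributes $O(1)$ to $Z_j$. For a dyadic cube $P'\subset P$, the sum of the $w_R$ with $j_{P'}+N\le j_R\le j_P$ is constant on $P'$. Select the maximal cubes $P'$ on which this sum exceeds $C_0$. Their total measure is at most $2^{-\kappa/2}|P|$. Outside them, $Z_{j_P}\le C_0$. On each of them, maximality gives $Z_{j_P}\le CN+Z_{j_{P'}}$. Iterate $k$ times.
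\end{proof}

The second lemma is where the joint condition is used. It plays the role of the testing argument behind mixed $A_p$--$A_\infty$ bounds \cite{HL}, in a setting where the weights $|b_i^{3Q}|$ change with the cube.

Fix distinct positions $a,c$, put $t_1=p_a'$ and $t_2=p_c'$, and assume $S^\alpha_{t_1,t_2}\le1$. Fix levels $m_1,m_2$, and put $\mathfrak m=8m_1m_2$. We write $X\lessapprox Y$ if $X\lesssim(\log\mathfrak m)^CY$ for a constant $C$ independent of the levels.

For $Q\in\cS$ and $i=1,2$, take the levels of $b_i^{3Q}$ on $3Q$ with respect to the exponent $t_i$. Set
\[
u_i=|(b_i^{3Q})^{(m_i)}|,\qquad\omega_i=\av{b_i^{3Q}}_{t_i,3Q},\qquad\gamma_i=\omega_i+m_i^\alpha\av{u_i}_{t_i,3Q}.
\]
These quantities depend on $Q$. By definition and by Lemma~\ref{lem:levels}(i),
\begin{equation}\label{eq:gamma}
u_i\le4^{m_i}\omega_i,\quad\av{u_i}_{t_i,3Q}\le m_i^{-\alpha}\gamma_i,\quad\omega_i\le\gamma_i\le2m_i^\alpha\omega_i,\quad\gamma_1\gamma_2\lesssim1.
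\end{equation}
Lemma~\ref{lem:levels}(ii) then gives
\begin{equation}\label{eq:crude}
\|\gamma_1^{-1}\av{u_1f}_{1,3Q}\|_{\ell^{p_a}}\lesssim m_1^{1/p_a-\alpha}\|f\|_{p_a},
\end{equation}
and likewise for $u_2$ and $p_c$. We omit cubes with $\omega_1\omega_2=0$, since the commutator vanishes on their trees. We now show that, on each cube, one of the two factors $m_1^{1/p_a}$ and $m_2^{1/p_c}$ can be saved.

\begin{lem}\label{lem:split}
There is a partition $\cS=\cS_1\cup\cS_2$ such that, for all $f$,
\begin{align*}
\|\gamma_2\av{u_1f}_{1,3Q}\|_{\ell^{p_a}(\cS_1)}&\lessapprox m_1^{-\alpha}\|f\|_{p_a},\\
\|\gamma_1\av{u_2f}_{1,3Q}\|_{\ell^{p_c}(\cS_2)}&\lessapprox m_2^{-\alpha}\|f\|_{p_c}.
\end{align*}
\end{lem}

\begin{proof}
If $p_a=\infty$, take $\cS_1=\cS$ and use \eqref{eq:crude}. The case $p_c=\infty$ is symmetric, so assume that both exponents are finite.

Put the cubes with $\gamma_1\gamma_2\le1/\mathfrak m$ into $\cS_1$. For them, \eqref{eq:crude} suffices. On the other cubes, $\mathfrak m^{-1-\alpha}\lesssim\omega_1\omega_2\lesssim1$. From now on, we index these cubes by $P=3Q$. For any two of them, there is an $i\in\{1,2\}$ with
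\begin{equation}\label{eq:fresh}
\omega_i(P')\le B\,\omega_i(P),\qquad B=C\mathfrak m^{1+\alpha}.
\end{equation}
Choose $\eta$ to be a fixed negative power of $\mathfrak m$, so small that
\[
\eta\le4^{-t},\qquad B^t\eta\le\mathfrak m^{-(\alpha+2)t}\qquad\text{for }t=t_1,t_2.
\]

By the three lattice theorem \cite{LN}, the triples of dyadic cubes form $3^d$ families, in each of which two cubes are nested or disjoint. Within each such family, our cubes satisfy $\sum_{P'\subset P}|P'|\lesssim|P|$. The measure of the successive generations below $P$ therefore decays geometrically. Separating the generations into residue classes, we obtain $O(\log\mathfrak m)$ nested families in which the children of each $P$ have total measure at most $\eta|P|$.

Fix one of these families, and assign its maximal cubes to $\cS_1$. Assign every other cube $P'$ to a class $\cS_i$ such that \eqref{eq:fresh} holds with $P$ the parent of $P'$. We estimate the part in $\cS_1$; the argument for $\cS_2$ is the same. Write $t=t_1$, $m=m_1$, $\omega=\omega_1$, and $b=b_1$, and let $u_P$ be the function $u_1$ associated with $P$. By \eqref{eq:crude}, we may assume $m\ge2$.

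The set $V_P=\{x\in P:u_P(x)\ne0\}$ satisfies $|V_P|\le2^{-m}|P|$. For $P$ in $\cS_1$, define
\[
U_P=V_P\setminus\bigcup V_{P'},
\]
where $P'$ ranges over the strict descendants of $P$ that belong to $\cS_1$. These sets are pairwise disjoint.

Consider the descendants $P'$ in $\cS_1$ of one fixed generation. On $P'$ we have $|b^P|\le|b^{P'}|+\av{b^P}_{1,P'}$. Hence
\[
\sum_{P'}\int_{V_{P'}}|b^P|^t\lesssim\sum_{P'}|P'|\omega(P')^t+2^{-m}|P|\omega(P)^t.
\]
Let $P''$ range over the preceding generation. By \eqref{eq:fresh},
\[
\sum_{P'}|P'|\omega(P')^t\le B^t\eta\sum_{P''}|P''|\omega(P'')^t
\lesssim B^t\eta\sum_{P''}\int_{P''}|b^P|^t\le B^t\eta|P|\omega(P)^t.
\]
We use this for the first $m$ generations. All later generations lie in a set of measure at most $\eta^m|P|$, on which $u_P\le4^m\omega(P)$. Since $(4^t\eta)^m\le4^t\eta$, we conclude that
\[
\av{u_P\one_{P\setminus U_P}}_{t,P}\lesssim\bigl[m(B^t\eta+2^{-m})\bigr]^{1/t}\omega(P)\lesssim m^{-\alpha-1}\omega(P).
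\]
By Lemma~\ref{lem:levels}(ii) and $\gamma_2\omega_1\lesssim1$, the functions $u_P\one_{P\setminus U_P}$ contribute $O(m^{-\alpha}\|f\|_{p_a})$.

For the remaining part, H\"older's inequality and \eqref{eq:gamma} give
\[
\gamma_2\av{u_Pf\one_{U_P}}_{1,P}\lesssim m^{-\alpha}\av{f\one_{U_P}}_{p_a,P}.
\]
The disjointness of the sets $U_P$ completes the estimate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
By homogeneity, assume $\cO_\alpha\le1$. Fix $1<r\le2$ with $r<\min\{p_1,p_2,p_3\}$, and let $f_1,f_2\in L_c^\infty$. If $p>1$, let $f_3\in L^\infty_c$; if $p\le1$, let $f_3=1$. Normalize $\|f_a\|_{p_a}=1$ for $a=1,2,3$. Put $\pi=\min\{p,1\}$, so that $1/\pi=\sum_a1/p_a$.

\emph{Step 1: reduction to local forms.}
At a top cube $Q$, apply the construction of Section~\ref{sec:trees} to the following functions. We take $|f_a|^r$ and $|b_1^{3Q}b_2^{3Q}f_a|$, for $a=1,2,3$, with weight $1$. For $i=1,2$, for $a\in I_i$, and for every level $m$, we also take
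\[
|(b_i^{3Q})^{(m)}f_a|\qquad\text{and}\qquad|(b_i^{3Q})^{(m)}|^{p_a'},
\]
with weight $(\log_22m)^{-2}$. Here the levels refer to the exponent $p_a'$. If either symbol is constant on $3Q$, we omit these last functions, since the commutator vanishes on the tree. Otherwise they are well defined, because $\cO_\alpha<\infty$.

Let $C_Q$ be the part of the truncated commutator of $f_1,f_2$ that comes from $\cT(Q)$. It is supported in $Q$. It suffices to prove that
\begin{equation}\label{eq:goal}
\Bigl\|\,|Q|^{-1}\int|C_Q||f_3|\,\Bigr\|_{\ell^\pi}\lesssim1.
\end{equation}
For $p>1$ this gives the theorem by duality. For $p\le1$ we use
\[
\Bigl\|\sum_QC_Q\Bigr\|_p^p\le\sum_Q|Q|^{1-p}\|C_Q\|_1^p.
\]
On each tree, we absorb the phase of $C_Q$ into $f_3$. This changes none of the absolute values below. The integral in \eqref{eq:goal} is then a signed sum of four values of $\Gamma_Q$, with $b_1^{3Q}$ in a position $a\in I_1$ and $b_2^{3Q}$ in a position $c\in I_2$.

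\emph{Step 2: both symbols in the same position.}
Suppose that $a=c$. By Lemma~\ref{lem:local}(iii) and \eqref{eq:stop}, the term is bounded by a constant times
\[
|Q|\av{b_1^{3Q}b_2^{3Q}f_a}_{1,3Q}\prod_{i\ne a}\av{f_i}_{r,3Q}.
\]
Decompose $b_1^{3Q}b_2^{3Q}$ into levels with respect to $p_a'$. Since $T^\alpha_{p_a'}\le1$, Lemma~\ref{lem:levels} bounds the $\ell^{p_a}$ norm of the first average by a constant times $\sum_mm^{1/p_a-\alpha}<\infty$. H\"older's inequality and \eqref{eq:embed} complete this case.

\emph{Step 3: the symbols in different positions.}
Suppose that $a\ne c$, and let $o$ be the remaining position. Decompose both symbols into levels, and put
\[
\Gamma_Q^{m_1,m_2}=\Gamma_Q\bigl((b_1^{3Q})^{(m_1)}f_a,\ (b_2^{3Q})^{(m_2)}f_c,\ f_o\bigr).
\]
The level decompositions converge in $L^1(3Q)$, where the truncated form is continuous. With $\alpha_*=\max\{1/2,1/p_*\}$, we shall prove that
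\begin{equation}\label{eq:levelgoal}
\bigl\|\,|Q|^{-1}\Gamma_Q^{m_1,m_2}\bigr\|_{\ell^\pi}\lessapprox(m_1m_2)^{\alpha_*-\alpha}.
\end{equation}
Since $\alpha>\alpha_*$, the $\pi$th powers of these bounds are summable over the levels, and \eqref{eq:goal} follows.

Fix $m_1,m_2$, and use the notation and the partition of Lemma~\ref{lem:split}. By symmetry, it suffices to treat $\cS_1$. Put $q=p_c$ and $n_i=3m_i+\log_2\mathfrak m$. Then $n_i\lessapprox m_i$ and $n_1\le\mathfrak m\le2^{n_2}$. Define
\[
X_Q=\|u_1f_a\|_{\Y_1}+2^{-n_1}\|u_1f_a\|_{\Y_r},\qquad
Y_Q=\|u_2f_c\|_{\Y_1}+2^{-n_2}\|u_2f_c\|_{\Y_r}.
\]
By \eqref{eq:stop} and \eqref{eq:gamma},
\[
X_Q\lessapprox\av{u_1f_a}_{1,3Q}+2^{-m_1}\omega_1\av{f_a}_{r,3Q},
\]
and similarly for $Y_Q$. We apply Lemma~\ref{lem:split} to $X_Q$, and the analogue of \eqref{eq:crude} to $Y_Q$. This gives
\begin{equation}\label{eq:XY}
\|\gamma_2X_Q\|_{\ell^{p_a}(\cS_1)}\lessapprox m_1^{-\alpha},\qquad
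\|\gamma_2^{-1}Y_Q\|_{\ell^q}\lessapprox m_2^{1/q-\alpha}.
\end{equation}

Now divide the three arguments of $\Gamma_Q^{m_1,m_2}$ by $X_Q$, $Y_Q$, and $\|f_o\|_{\Y_r}$, and apply Proposition~\ref{prop:two}. Writing $W_{Q,\kappa}$ for the resulting weights, we obtain
\[
|Q|^{-1}|\Gamma_Q^{m_1,m_2}|\lessapprox\gamma_2X_Q\Bigl(\gamma_2^{-1}Y_Q+\sum_\kappa\Delta_{Q,\kappa}\Bigr)\av{f_o}_{r,3Q},
\]
where
\[
\Delta_{Q,\kappa}=\frac1{\gamma_2|Q|}\int u_2|f_c|W_{Q,\kappa}.
\]
There are $O(\log\mathfrak m)$ values of $\kappa$. By H\"older's inequality, \eqref{eq:embed}, and \eqref{eq:XY}, the estimate \eqref{eq:levelgoal} will follow once we show that, for each $\kappa$,
\begin{equation}\label{eq:Dgoal}
\|\Delta_{Q,\kappa}\|_{\ell^q(\cS_1)}\lessapprox m_2^{-\alpha}\,n_1^{1/2}\,n_2^{\max\{1/2,1/q\}}.
\end{equation}

\emph{Step 4: summation of the weights.}
Fix $\kappa$ and omit it from the notation. The parameters $\sigma$ and $N$ do not depend on $Q$, and they satisfy
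\[
\sigma N\simeq\kappa n_1,\qquad\sigma\lesssim(n_1n_2)^{1/2},\qquad N\lesssim2^{n_2}.
\]
Property (b) of Proposition~\ref{prop:two} gives $\Delta_Q\lesssim\sigma\gamma_2^{-1}Y_Q$. Hence
\begin{equation}\label{eq:D1}
\|\Delta_Q\|_{\ell^q(\cS_1)}\lessapprox m_2^{-\alpha}\sigma n_2^{1/q}.
\end{equation}
This proves \eqref{eq:Dgoal} when $q=\infty$. Assume from now on that $q<\infty$.

Collect the functions $w_R$ from all the trees with top in $\cS_1$, and put $w_R=0$ for the other dyadic cubes. A cube $R\subset P$ belongs either to the tree that contains $P$ or to a tree with top inside $P$. Property (c) and the sparseness of $\cS$ therefore verify the hypothesis of Lemma~\ref{lem:JN}. Apply that lemma with $k=\lceil4r'n_2/\kappa\rceil$, and put $A=CNk$. Then
\[
A\lesssim\frac{Nn_2}\kappa\simeq\frac{n_1n_2}\sigma,\qquad
|\{x\in3Q:Z_{j_Q}(x)>A\}|\le2^{-2r'n_2}|3Q|.
\]
On the set $\{Z_{j_Q}>A\}$, we use $W_Q\lesssim N$, $u_2\le4^{m_2}\gamma_2$, and H\"older's inequality. This set contributes to $\Delta_Q$ at most a constant times
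\[
N4^{m_2}2^{-2n_2}\av{f_c}_{r,3Q}\lesssim2^{-m_2}\av{f_c}_{r,3Q}.
\]
The $\ell^q$ norm of this sequence is $O(2^{-m_2})$.

For the complement, put $W_Q^*=W_Q\one_{\{Z_{j_Q}\le A\}}$. We claim that
\[
\sum_{Q\in\cS_1}W_Q^*\le A.
\]
Indeed, at a given point, let $Q$ be a largest cube with $W_Q^*\ne0$. The trees are disjoint, so the whole sum at that point is at most $Z_{j_Q}\le A$.

By property (b), \eqref{eq:stop}, and \eqref{eq:gamma},
\[
\int u_2^{q'}W_Q\lesssim\sigma|Q|\|u_2^{q'}\|_{\Y_1}\lessapprox\sigma|Q|(m_2^{-\alpha}\gamma_2)^{q'}.
\]
H\"older's inequality with respect to the measure $W_Q^*\,dx$ now gives
\[
\frac1{\gamma_2|Q|}\int u_2|f_c|W_Q^*\lessapprox m_2^{-\alpha}\sigma^{1/q'}\Bigl(\frac1{|Q|}\int|f_c|^qW_Q^*\Bigr)^{1/q}.
\]
Taking $\ell^q$ norms and adding the two contributions, we obtain
\begin{equation}\label{eq:D2}
\|\Delta_Q\|_{\ell^q(\cS_1)}\lessapprox m_2^{-\alpha}\sigma^{1/q'}A^{1/q}\lesssim m_2^{-\alpha}\sigma^{1-2/q}(n_1n_2)^{1/q}.
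\end{equation}

If $q\ge2$, then \eqref{eq:D2} and $\sigma\lesssim(n_1n_2)^{1/2}$ prove \eqref{eq:Dgoal}. If $q<2$, take the geometric mean of \eqref{eq:D1} and \eqref{eq:D2}, with weights $1-q/2$ and $q/2$. The powers of $\sigma$ cancel, and the result is $m_2^{-\alpha}n_1^{1/2}n_2^{1/q}$. This proves \eqref{eq:Dgoal} in all cases, and with it the theorem.
\end{proof}

\end{document}
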